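# Exact large-deviation asymptotics of the largest component for two-dimensional percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size $S$ of the largest component is studied analytically for bond percolation on a torus with $N=L^2$ sites. The rate function $\Phi$ exists for every occupation probability $p$. For all $p\ge 1/2$, including the critical point, $\Phi$ is smooth and strictly convex above the typical density, and $P(S=k)$ is determined there up to a factor $1+o(1)$. The same formula holds slightly below the threshold, away from density zero. In the percolating regime the lower tail is shown to be of surface order, and the first-order transition seen numerically in the Boltzmann ensemble is proved. It occurs at a temperature proportional to $L$, where the largest component loses at least half of its sites.

## 1 Introduction

Rare fluctuations of connectivity decide how likely a network is to fall apart, or to hold together unusually well. For Erdős–Rényi graphs the rate function of the largest component is known [2,3]. Hartmann [1] reproduced it by sampling with a Boltzmann weight $e^{-S/T}$, and applied the same method to two-dimensional percolation, mainly at $L=32$. There he obtained numerical rate functions below, at and above the threshold, and found a first-order transition in $T$ in the percolating regime.

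Rigorous knowledge for the square lattice is coarser. For $p>1/2$, an excess density of the infinite cluster costs a multiple of the area, and a deficit a multiple of the perimeter [4]. Volume-order rate functions for such positively associated fields were treated in [5], and the Wulff construction was established in [6]. At criticality, Kiss [7] bounded the upper tail of the largest component from both sides, with different constants in the exponent. Finer results concern typical sizes, namely a local central limit theorem above the threshold [8] and Gumbel-type behaviour below it [9].

The model is as follows. Each edge of $(\mathbb Z/L\mathbb Z)^2$ is open with probability $p\in(0,1)$ and closed with probability $q=1-p$, independently. The vertex set is $V$. Components are also called clusters, and $\mathcal C_0$ is the cluster of the origin. The density of the infinite cluster on $\mathbb Z^2$ is $\theta=\theta(p)$.

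The main result of this work (Theorem 2) is

$$
P(S=k)=(1+o(1))\sqrt{\frac{\Phi''(k/N)}{2\pi N}}\;e^{-N\Phi(k/N)},\qquad \Phi''>0. \tag{1}
$$

It holds for every $p\ge1/2$, uniformly for $k/N$ in compact subsets of $(\theta,1)$, and it extends into the non-percolating regime. The prefactor is the one known for sums of independent variables [10], even at the critical point. To my knowledge, neither (1) nor the strict convexity of $\Phi$ was known before.

The proof uses disagreement percolation across open circuits [11,12] and the enhancement method of Aizenman and Grimmett [13]. Related comparisons were used for random-cluster models with cluster weight below one [14]. The new step is a change of measure inside the holes of the large cluster. It turns the non-local Boltzmann weight into a local enhancement without changing the law of that cluster. The treatment of the lower tail adapts the skeleton method of [6]. The competition between droplets and strips on a torus is familiar from the Ising model [15].

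A dual edge joins two faces and is present when the edge between them is closed. Besides the Harris and BK inequalities, the following standard facts are used [16].

* **(F1)** $\theta(p)>0$ if and only if $p>1/2$. For $p<1/2$, the limit $\zeta=-\lim m^{-1}\log P(|\mathcal C_0|\ge m)$ on $\mathbb Z^2$ exists and is positive. Hence for $p>1/2$ the size of a dual cluster has an exponential tail. This also holds on the torus, where clusters are stochastically smaller [17].
* **(F2)** For $p>1/2$ there is a norm $\tau$ with the symmetries of the lattice such that a dual connection with displacement $z$ in $\mathbb Z^2$ has probability between $e^{-\tau(z)-o(|z|)}$ and $e^{-\tau(z)}$. Put $\tau_1=\tau(1,0)$. Symmetry and convexity give $\tau(z)\ge\tau_1|z|_\infty$.
* **(F3)** (Wulff inequality [18].) Let $\mathcal W=\{x: x\cdot z\le\tau(z)\text{ for all }z\}$ and $w=2|\mathcal W|^{1/2}$. A simple closed curve enclosing area $b$ has $\tau$-length at least $w\sqrt b$, with equality for dilates of $\mathcal W$.

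Section 2 develops the reweighting and the coupling. Section 3 gives the results, first for the rate function, then for the exact asymptotics, and finally for the lower tail and the dependence on temperature. Section 4 contains a summary and the open questions. The constants $c,C>0$ never depend on $L$ or on the scale $r$.

## 2 Reweighting and coupling method

### 2.1 Reweighting

Put $h=-1/T$, and let $h\ge0$ in this section. A cluster is *winding* if it contains two closed walks with linearly independent winding vectors. Two such walks always meet, so there is at most one winding cluster.

Let $K$ denote either the winding cluster (empty if there is none) or $\mathcal C_0$. For both choices, $K$ grows when edges are opened. Moreover, given $K\neq\emptyset$ and its open edges, the edges of $V\setminus K$ keep their product law. Define

$$Z(h)=E\big[e^{h|K|};\,|K|>L\big].$$

Let $i(\omega)$ be the number of isolated vertices of the configuration $\omega$. For $U\subset V$, let $i_U$ be this number for percolation on the subgraph induced by $U$, and put $Y(U)=Ee^{-hi_U}$. Define

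$$
g(\omega)=\mathbf 1\{|K|>L\}\,\frac{e^{h|K|}}{Y(V\setminus K)}\,e^{-h\,i(\omega)},\qquad \mu(\omega)=\frac{g(\omega)P(\omega)}{Z(h)} .
$$

If $|K|>L$, then $i(\omega)=i_{V\setminus K}$. Averaging over the edges of $V\setminus K$ therefore cancels the factor $Y$. Thus $\mu$ is a probability measure, under which $K$ and its open edges have the ordinary Boltzmann law. In particular,

$$P(|K|=k)=Z(h)\,e^{-hk}\,\mu(|K|=k)\qquad(k>L). \tag{2}$$

Deleting a vertex from $U$ lowers $i_U$ by at most one, so $Y(U\setminus\{x\})\le e^hY(U)$. Hence $e^{h|K|}/Y(V\setminus K)$ increases with $K$. It follows that *$g$ is increasing, and opening an edge at an isolated vertex multiplies $g$ by at least $e^h$*. This gain is available everywhere, also far from $K$.

The *ring* of a vertex $v$ is the circuit of eight edges around it.

**Lemma 1.** Condition $\mu$ on the states of any set of edges.

(a) Any other edge is open with probability at least $p$.

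(b) Suppose that no edge at $v$ is conditioned on, and at most one ring edge of $v$ is conditioned to be closed. Then each edge at $v$ is open with probability at least $p+p^8q^4(1-e^{-h})$.

*Proof.* Let $g_1$ and $g_0$ be the conditional $P$-expectations of $g$ when the edge $e$ in question is open and closed, respectively. The probability that $e$ is open equals

$$p+\frac{pq\,(g_1-g_0)}{pg_1+qg_0},$$

which gives (a).

For (b), choose seven ring edges, none of them conditioned to be closed. With $P$-probability at least $p^7q^3$, they are open and the three other edges at $v$ are closed. Opening $e$ then connects all nine vertices. So $g$ takes its largest value given the edges other than these twelve. Closing $e$ isolates $v$ and multiplies $g$ by at most $e^{-h}$. Since $g$ is increasing, $g_1-g_0\ge p^7q^3(1-e^{-h})g_1$. ∎

### 2.2 Exploration

Two parameter ranges are considered.

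* **(A)** $p>1/2$ is fixed and $h\ge0$. Put $p_*=p$ and $\varepsilon=0$.
* **(B)** $h\ge h_0>0$ and $p_0\le p\le3/4$. Put $p_*=p_0$ and $\varepsilon=4^{-12}(1-e^{-h_0})$. The number $p_0=p_0(h_0)\in[1/4,1/2)$ is chosen in Lemma 2.

Let $B_r=[-r,r]^2$, with $5r\le L$. The vertices of $(20\mathbb Z)^2$ in the interior of $B_{2r}$ are called *special*. For any vertex $v$, let $e_v$ be the edge leaving $v$ to the right.

Condition on the edges outside $B_{2r}$. Regard the exterior as one face and call it *reached*. Take independent uniform variables $u_e\in[0,1]$. As long as possible, pick by a fixed rule an untested edge $e$ of $B_{2r}$ bordering a reached face, and test it as follows.

1. Declare $e$ open if $u_e$ is at most its conditional probability of being open, given the states fixed so far. Otherwise declare it closed.
2. Call $e$ *forced* if $u_e\le p_*$.
3. If $e$ is not forced, both its faces become reached.

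There is one exception. If the first face reached among the four at a special vertex $v$ borders $e_v$, then $e_v$ is tested next, and it is forced if $u_{e_v}\le p_*+\varepsilon$.

At that moment no edge at $v$ has been tested, and only one tested ring edge is unforced. By Lemma 1, all forced edges are therefore open. The order of the tests and the set of forced edges depend on $(u_e)$ only.

The exploration *succeeds* if it reaches no face of $B_r$. In that case, consider the component of unreached faces containing $B_r$. Its complement is connected, so it is bounded by a circuit $\gamma$. All edges of $\gamma$ are forced, and no edge inside $\gamma$ has been tested.

**Lemma 2.** One can choose $p_0<1/2$ such that, in both ranges, the exploration fails with probability at most $Ce^{-cr}$. The constants depend only on $p$ in (A), and only on $h_0$ in (B).

*Proof.* In range (A) this is (F1). For (B), consider the following increasing model. Each edge is *base-open* with probability $t$ if it lies in $B_{7r/4}\setminus B_{5r/4}$, and with probability $p_0$ otherwise. Each special vertex is *activated* with probability $\alpha$. Base-open edges are open. In addition, $e_v$ is open if $v$ is activated and the four ring edges of the two faces to the left of $v$ are base-open.

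Let $\mathcal E$ be the event that no dual path joins $B_r$ to the exterior of $B_{2r}$, and let $f(t,\alpha)$ be its probability. In the exploration, if these four ring edges have $u_e\le p_0$, then the first face reached at $v$ borders $e_v$. Hence the exploration succeeds with probability at least $f(p_0,\varepsilon)$.

I claim that, for large $r$ and $t,p_0\in[1/4,3/4]$,

$$\partial_tf\le C_1\,\partial_\alpha f \tag{3}$$

with an absolute constant $C_1\ge1$.

Suppose that the base state of an edge $e$ of the middle annulus is pivotal for $\mathcal E$. Let $v$ be the nearest special vertex. Let $R$ be the set of faces of $v+B_{13}$ other than the four corner faces, and let $Q$ be the set of edges bordering a face of $R$. Then $e\in Q$, and $Q$ contains no edge that enters the rule at another special vertex.

The event $\mathcal E$ holds if all of $Q$ is base-open, and fails if none of it is. So there are faces $x\ne y$ outside $R$ and adjacent to it, joined to $B_r$ and to the exterior, respectively, by dual paths that cross no edge of $Q$. Because the corners were removed, $x$ and $y$ have distinct neighbours in $R$.

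The set $R$ without the four faces at $v$ is 2-connected. By Menger's theorem there is a simple path of faces from $x$ to $y$, with interior in $R$, that crosses $e_v$ and avoids the two faces to the left of $v$. Make the edges it crosses base-closed, and the rest of $Q$ base-open. Now $\mathcal E$ holds exactly when $v$ is activated.

Only boundedly many edges were changed, and each $v$ serves boundedly many $e$. Russo's formula therefore gives (3).

Integrating (3) yields $f(p_0,\varepsilon)\ge f(p_0+\varepsilon/C_1,0)$. Take $p_0=\frac12-\varepsilon/(2C_1)$. The middle annulus is then supercritical on the right-hand side, and (F1) applies. ∎

### 2.3 Geometry and decay of correlations

By Lemma 2, the $\mu$-probability that the dual cluster of a given face reaches distance $r\le L/5$ is at most $Ce^{-cr}$. Let $\mathcal G$ be the event that each dual cluster lies in a square of side $\sqrt L$. Then

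$$\mu(\mathcal G^c)\le Ce^{-c\sqrt L}. \tag{4}$$

Call a cluster *good* if it is winding and every component of its complement has at most $L$ vertices. On $\mathcal G$ there is a good cluster, and it consists of the vertices not surrounded by a dual circuit.

To see this, lift the configuration to $\mathbb Z^2$. All large rectangles are crossed, so there is an infinite cluster. Each component of its complement is cut off by a minimal cutset of closed edges. Since dual clusters are bounded, this cutset is a dual circuit, and it surrounds at most $L$ vertices. The infinite cluster is thus unique and periodic, and its projection is good.

For the rest of this section, $K$ is the winding cluster. A winding cluster always has more than $L$ vertices, and $\mu$ is translation invariant.

There is also a Markov property. Fix an open contractible circuit $\gamma$ and all edges outside it. These edges determine whether $\gamma\subset K$, because paths through the interior can be rerouted along $\gamma$. If $\gamma\subset K$, then $|K|$ and $i$ are sums of an inner and an outer part, and $Y$ factorises. So *the law of the interior depends only on $\gamma$, $p$ and $h$*.

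Put $X_x=\mathbf 1\{x\in K\}$. Let $X^r_x$ be the indicator that no dual circuit within $x+B_r$ surrounds $x$.

**Lemma 3.** Let $r\le\sqrt L$. Let $F$ depend on the edges of $B_r$ and $F'$ on the edges outside $B_{2r}$, with $|F|,|F'|\le1$. In both ranges, each of the following is at most $Ce^{-cr}$:

(a) $\mu(X_x\ne X_x^r)$;

(b) $|\mu(FF')-\mu(F)\mu(F')|$;

(c) the difference between $\mu(F)$ and the same expectation on any larger torus.

*Proof.* On $\mathcal G$, the event in (a) requires a dual circuit around $x$ that leaves $x+B_r$. Such a circuit crosses the horizontal ray from $x$ at some distance $t$, and its diameter is at least $\max(t,r)-1$. Summing over $t$ and using (4) gives (a).

For (b) and (c), sample two configurations, on the same torus or on the two tori. Choose their parts outside $B_{2r}$ independently, and run both explorations with the same $(u_e)$. On success they produce the same open circuit $\gamma$. Complete both configurations outside $\gamma$. If $\gamma\subset K$ in both, sample the interior of the second and copy it into the first, as the Markov property allows. In all other cases complete them independently.

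If $\gamma\not\subset K$, then $\mathcal G$ fails or a dual circuit surrounds $B_r$. As in (a), this has probability at most $Ce^{-cr}$. So the two configurations agree on $B_r$ except with probability $Ce^{-cr}$, which gives (c). The second configuration is independent of the part of the first outside $B_{2r}$, which gives (b). ∎

## 3 Results

### 3.1 The rate function

**Theorem 1.** For every $p\in(0,1)$ and $h\ge0$, the limit $\Lambda(h)=\lim N^{-1}\log Ee^{hS}$ exists. Put

$$\Phi(s)=\sup_{h\ge0}\,[hs-\Lambda(h)],\qquad 0\le s\le1 .$$

For any sequence $k_L\to\infty$, one has $P(S=k)=e^{-N\Phi(k/N)+o(N)}$ uniformly in $k_L\le k\le N$. The function $\Phi$ is continuous and convex, and it vanishes exactly on $[0,\theta]$. For $p<1/2$,

$$\zeta s\le\Phi(s)\le\zeta s+Cs^2\log(2/s). \tag{5}$$

*Proof.* **Existence.** Fix $n\ge3$. Divide the torus into *cells*, namely $\lfloor L/n\rfloor^2$ boxes of $n\times n$ vertices and $O(nL)$ single vertices. Let $W_j$ count the vertices of cell $j$ that are joined within it to its boundary, the boundary included. Put $W=\sum_j W_j$. With cell 1 a box, put $\Lambda_n(h)=n^{-2}\log Ee^{hW_1}$.

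The *frame* is the set of edges with no endpoint in the interior of a box. It has at most $8N/n+o(N)$ edges, and $W$ does not depend on them.

A cluster with more than $n^2$ vertices is counted entirely in $W$. If the frame is open, then $S\ge W$. So the upper and lower limits defining $\Lambda$ lie in $[\Lambda_n-C/n,\Lambda_n]$ for all $h\ge0$. Hence $\Lambda$ exists, and the transforms $\Phi_n$ of $\Lambda_n$ satisfy $\Phi_n\le\Phi\le\Phi_n+C/n$.

Order the cells so that every initial segment is connected. Let $k>n^2$. On $\{W\ge k\}$, let $j$ be the first index at which the partial sums of $W$ reach $k$. Open the frame edges within the union of the earlier cells, and close the other frame edges. Change cell $j$ so that it attaches exactly the missing number of vertices. The result has $S=k$. Summing over $j$ gives

$$e^{-CN/n-o(N)}P(W\ge k)\le P(S=k)\le P(W\ge k).$$

By Cramér's theorem, $-N^{-1}\log P(W\ge sN)\to\Phi_n(s)$. The convergence is uniform, because these functions are monotone and $\Phi_n$ is continuous on $[0,1]$. Letting $n\to\infty$ proves the asymptotics, the continuity and the convexity.

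**Zero set.** One has $\Lambda_n'(0)=EW_1/n^2\ge\theta$ and $\Lambda_n'(0)\to\theta$. Jensen's inequality gives $\Lambda(h)\ge h\theta$. Together with $\Lambda\le\Lambda_n$, this gives $\Lambda'(0+)=\theta$, which identifies the zero set.

**Lower bound in (5).** Explore the clusters of the boundary vertices of a box one after another. This gives $Ee^{hW_1}\le(Ee^{h|\mathcal C_0|})^{4n}$, with $\mathcal C_0$ taken in $\mathbb Z^2$. So $\Lambda(h)=0$ for $h<\zeta$.

**Upper bound in (5).** This combines concatenation [19] with the splitting of trees [20]. Put $\pi_m=P(|\mathcal C_0|\ge m)$ on $\mathbb Z^2$, for $m\ge2$.

By the pigeonhole principle there is a vector $z$ such that, with probability at least $\pi_m/(2m)^4$, some open tree with $m$ vertices has $0$ as a leftmost and $z$ as a rightmost vertex. Join translates of this event by single horizontal edges, reflecting every second one in the horizontal axis. The resulting chain stays within $4m$ rows, and each link uses at most $m$ columns.

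The torus holds $(1-o(1))N/(4m^2)$ independent links, and one open column connects all the chains. Using $\lceil sN/m\rceil$ links gives

$$\Phi(s)\le\frac sm\big(-\log\pi_m+C\log m\big)\qquad\text{for } s\le\frac1{5m}. \tag{6}$$

Next, for every $m$ there is $m'\in[m,4m]$ with

$$\pi_{m'}\ge c\,m^{-3}e^{-\zeta m'}. \tag{7}$$

Indeed, take an open tree with $l$ vertices rooted at $0$. Repeatedly cut off a minimal descendant subtree with at least $m$ vertices, until at most $4m$ vertices remain. This gives $j\ge l/(4m)-1$ disjoint pieces with sizes in $[m,4m]$ and total size at least $l-4m$. The root of each piece is within distance $4m$ of the root of its parent piece. So there are at most $(C_2m^3)^j$ choices of genealogy, roots and sizes.

If (7) failed for all $m'\in[m,4m]$ with $c=1/(2C_2)$, the BK inequality would give

$$\pi_l\le e^{-\zeta(l-4m)}\sum_{j\ge l/(4m)-1}2^{-j}.$$

This contradicts the definition of $\zeta$. For small $s$, take $m=\lfloor1/(20s)\rfloor$ and apply (6) with $m'$ in place of $m$. For the remaining $s$, the bound holds because $\Phi$ is bounded. ∎

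The nearly linear behaviour observed at $p=0.3$ in [1] is thus explained to first order, and the limiting slope is $\zeta$.

### 3.2 Exact asymptotics

**Theorem 2.** For every $\delta\in(0,1/2)$ there is $p_0<1/2$ such that the following holds for each $p\in[p_0,1)$. On $[\max(\theta,\delta),1)$ the function $\Phi$ is infinitely differentiable, with $\Phi''>0$. Formula (1) holds uniformly for

$$\max(\theta,\delta)\le k/N\le1-\delta .$$

Derivatives at the left endpoint are taken from the right. For $p\ge1/2$, the number $\delta$ can be arbitrarily small.

*Proof.* For $p>1/2$, use range (A) and recall that $\Lambda'(0+)=\theta$. For $p\le1/2$, convexity and monotonicity in $p$ give

$$\Lambda'(h_0+)\le\Lambda_{p=1/2}(2h_0)/h_0 .$$

The right-hand side tends to $2\theta(1/2)=0$ as $h_0\to0$. Fix $h_0$ so that it is below $\delta$, and use range (B). From now on $h$ stays in a compact part of the chosen range.

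The symbols $Z,\mu,K$ refer to the winding cluster. The partition function for $\mathcal C_0$ is written $Z^0$.

**Step 1: the partition function.** Summing over the possible clusters $K$ and differentiating gives

$$\partial_h\log Z=\sum_x\mu(X_x),\qquad \partial_p\log Z=\sum_e\mu\Big(\mathbf 1\{e\text{ touches }K\}\,\frac{\omega_e-p}{pq}\Big).$$

By Lemma 3(a,c), every summand converges as $L\to\infty$, with a uniform error $Ce^{-c\sqrt L}$. For $p>1/2$, fact (F1) gives $Z(0)\ge P(\mathcal G)\to1$.

In range (A), integrate from $h=0$. In range (B), integrate first in $h$ at parameter $3/4$, and then in the parameter from $3/4$ down to $p$. In both cases $\log Z(h)=N\tilde\Lambda(h)+o(1)$ for some function $\tilde\Lambda$.

On $\mathcal G$, a cluster with more than $L$ vertices is good. So (4), applied to $\mathcal C_0$, gives

$$E\big[e^{h|\mathcal C_0|};\,|\mathcal C_0|>L,\ \mathcal C_0\text{ not good}\big]\le Ce^{-c\sqrt L}Z^0(h). \tag{8}$$

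In particular $p^L\le Z^0\le2Z$ for large $L$, so $\tilde\Lambda\ge0$. Also $Z\le Ee^{hS}\le e^{hL}+NZ^0$. Therefore $\tilde\Lambda=\Lambda$, and uniformly in $h$,

$$Z(h)=(1+o(1))\,e^{N\Lambda(h)},\qquad \mu(|K|)=N\Lambda'(h)+o(1). \tag{9}$$

**Step 2: smoothness.** The derivative $\partial_h^j\log Z$ is the sum of the joint cumulants of $X_{x_1},\dots,X_{x_j}$ over all $j$-tuples of vertices. Let $D$ be the smaller of $\sqrt L$ and the diameter of the tuple.

If $D$ is large, there is an integer $\rho\in[c_jD,D/300]$ such that no point of the tuple has its distance from $x_1$ in $(\rho,100\rho]$. This splits the tuple into a near and a far group, both non-empty. Replace each $X_x$ by $X^\rho_x$ and apply Lemma 3(b) with $r=2\rho$. All mixed moments then factorise over the two groups, up to an error $C_je^{-c\rho}$. A joint cumulant vanishes if they factorise exactly, so this cumulant is at most $C_je^{-c_jD}$ in absolute value.

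For a fixed tuple, the cumulant converges uniformly in $h$, by Lemma 3(a,c). Thus $N^{-1}\partial^j_h\log Z$ converges uniformly for every $j$, and $\Lambda$ is infinitely differentiable.

**Step 3: an independent part of the fluctuations.** Restrict $h$ to values with $\Lambda'(h)\ge\delta$. Choose $cN$ vertices whose $3\times3$ neighbourhoods are disjoint. Call such a vertex $v$ *loose* if its ring is open and belongs to $K$, and the three edges at $v$ other than $e_v$ are closed.

Since $gX_v$ is increasing, the Harris inequality shows that the ring is open and in $K$ with probability at least $p^8\mu(X_v)\ge c$. By the Markov property, $v$ is loose with probability at least $c'>0$. By Lemma 3, the number of loose vertices has variance $O(N)$. It therefore exceeds $c''N$ except with probability $O(1/N)$.

Condition on the set of loose vertices and on all edges other than their edges $e_v$. Then $|K|$ is a constant plus one independent Bernoulli variable for each loose vertex, with parameter $pe^h/(pe^h+q)$. Consequently

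$$\Lambda''(h)\ge c,\qquad \big|\mu(e^{\mathrm it|K|})\big|\le e^{-cNt^2}+C/N\quad(|t|\le\pi). \tag{10}$$

**Step 4: the local limit.** Since $h+2\log p\le\Lambda(h)\le h$, one has $\Lambda'(h)\to1$ as $h\to\infty$. So each $s\in[\max(\theta,\delta),1)$ equals $\Lambda'(h)$ for a unique $h$ in the chosen range. For this $h$,

$$\Phi(s)=hs-\Lambda(h),\qquad \Phi''(s)=1/\Lambda''(h).$$

This proves the statements about $\Phi$.

Take any admissible sequence of values $k$, and choose $h$ with $\Lambda'(h)=k/N$. After passing to a subsequence, $\Lambda''(h)\to\sigma^2>0$. By (9), the variable $\Xi=(|K|-k)/\sqrt N$ has mean $o(1)$ under $\mu$. Its variance is bounded, so its laws are tight.

Taylor's formula and Step 2 give $\log\mu(e^{u\Xi})\to\sigma^2u^2/2$ for $0\le u\le1$. A moment generating function on an interval determines the law, so $\Xi$ converges to a Gaussian of variance $\sigma^2$. Fourier inversion and dominated convergence, using (10), yield

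$$\sqrt N\,\mu(|K|=k)=\frac1{2\pi}\int_{-\pi\sqrt N}^{\pi\sqrt N}\mu(e^{\mathrm it\Xi})\,dt\;\longrightarrow\;\frac1{\sqrt{2\pi\sigma^2}} .$$

Together with (2) and (9), this is (1) with $|K|$ in place of $S$.

**Step 5: from $K$ to $S$.** A good cluster is both the largest and the winding cluster. So the events $\{S=k\}$ and $\{|K|=k\}$ can differ only if some cluster of size $k$ is not good. By (8) and a union bound over vertices,

$$\big|P(S=k)-P(|K|=k)\big|\le CNe^{-c\sqrt L}\,Z(h)e^{-hk}.$$

This is negligible, since $P(|K|=k)$ is of order $N^{-1/2}Z(h)e^{-hk}$. ∎

For $p\ge1/2$, the limiting density at any negative temperature is therefore the smooth function $\Lambda'(-1/T)$. In particular, no first-order transition occurs at negative $T$.

### 3.3 The lower tail in the percolating regime

Let $p>1/2$. A *network* $\Gamma$ is a finite union of straight segments in the unit torus. Its *regions* are the components of its complement, and $\tau(\Gamma)$ is its total $\tau$-length. Define

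$$I(a)=\inf\{\tau(\Gamma):\text{ all regions of }\Gamma\text{ have area at most }a\}.$$

**Theorem 3.** The function $I$ is continuous, and for $0<a<1$,

$$P(S\le a\theta N)=e^{-LI(a)+o(L)} .$$

Moreover,

$$I(a)=\min\{w\sqrt{1-a},\,2\tau_1\}\quad(\tfrac12\le a\le1),\qquad I(a)\ge\min\Big\{\frac{w}{2\sqrt a},\frac{\tau_1}{a}\Big\}\quad(a\le\tfrac12). \tag{11}$$

*Proof.* **Continuity.** Suppose that all regions have area at most $a+\eta$, where $\eta\le a^2$. By averaging, each region larger than $a$ meets some square of side $\sqrt{\eta/a}$ in an area of at least $\eta$. Adding the boundaries of these at most $1/a$ squares gives $I(a)\le I(a+\eta)+4\tau_1a^{-3/2}\sqrt\eta$. Since $I$ is non-increasing, it is continuous. Continuity at $a=1$ follows from (11).

**Upper bound on the probability.** Put $r=\lfloor L^{1/4}\rfloor$, and let $G_0$ be the union of the dual clusters with at least $r$ edges. Exploring the dual clusters one by one and using (F1) gives $Ee^{c|G_0|}\le(1+Ce^{-cr})^N\le2$. So $G_0$ has at most $AL$ edges except with probability $2e^{-cAL}$, where $A$ may be arbitrarily large. There are only $e^{O(L)}$ possible graphs $G_0$ of this size, since each has at most $AL/r$ components.

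Call a vertex *free* if no dual circuit with fewer than $r$ edges surrounds it. Two free vertices in the same region of $G_0$ are connected. Otherwise, a path between them within the region would cross some dual circuit an odd number of times. That circuit is not in $G_0$, so it is short and surrounds one of the two vertices.

Being free has probability at least $\theta$ and depends only on edges within distance $r$. Split $V$ into $O(r^2)$ classes of independent vertices and apply Hoeffding's inequality. For fixed $\eta>0$, a given set $U$ then contains at least $\theta(|U|-\eta N)$ free vertices, except with probability $e^{-cL^{3/2}}$. A union bound over the regions of all possible $G_0$ is therefore allowed. On $\{S\le a\theta N\}$ we may thus assume that all regions of $G_0$ have area at most $(a+\eta)N$. Take $\eta$ with $a+2\eta<1$.

A region of area less than $r^2$ has area at most $r$ times its perimeter. So all such regions together have area $O(rL)$. As long as a region of area less than $r^2$ exists, merge it with a neighbour by deleting an edge. The final regions have area at most $(a+\eta)N+o(N)$ and perimeter at least $cr$. Hence there are $O(L/r)$ of them.

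Now delete all edges that have the same region on both sides. The remaining graph $G$ has no vertex of degree one. By Euler's formula, it splits into $O(L/r)$ edge-disjoint paths of at most $r$ edges, whose inner vertices have degree two. Replace each path by its chord.

The boundary of a region of $G$ is a union of whole paths, and each path lies with its chord in a disc of radius $r$. For curves with endpoints outside these discs, the replacement preserves the parity of crossings. Hence points outside the discs that were separated by $G$ are still separated by the chords. The discs have total area $O(rL)$. After rescaling, the chords therefore form a network whose regions have area at most $a+2\eta$.

There are $e^{o(L)}$ possible lists of chords. By the BK inequality and (F2), each list occurs with probability at most $e^{-LI(a+2\eta)}$. Let $A\to\infty$ and $\eta\to0$.

**Lower bound on the probability.** Take a network $\Gamma$ whose regions have area at most $a'<a$, and let $\eta>0$. Split $L\Gamma$ at its junctions, and then into steps with lengths between $m$ and $2m$. Round the endpoints to the nearest faces.

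For large fixed $m$, fact (F2) shows that each step is realised by a dual path in a disc of bounded radius, with probability at least $e^{-\tau(\text{step})-\eta m}$. By the Harris inequality, all steps are realised with probability at least $e^{-L(\tau(\Gamma)+C_\Gamma\eta)}$. By the parity argument above, each cluster then lies in one region of $L\Gamma$, apart from $O(L)$ vertices.

Fix a large $n$. By Hoeffding's inequality, each region contains at most $(a'\theta+\eta)N$ vertices that are connected to distance $n$, except with probability $e^{-cN}$. So $S\le a\theta N$ if $\eta$ is small. Let $\eta\to0$, optimise over $\Gamma$, and let $a'\to a$.

**Proof of (11).** Put $\psi(b)=\min\{w\sqrt b,2\tau_1\}$. The set $\mathcal W$ contains $(\pm\tau_1,0)$ and $(0,\pm\tau_1)$. So $w\ge2\sqrt2\,\tau_1$ and $\psi(1/2)=2\tau_1$.

The boundary of a region of area $b$ splits into simple closed curves. If one of them is non-contractible, then at least two are, and together they have $\tau$-length at least $2\tau_1$. Otherwise the region or its complement is the symmetric difference of the discs they bound, and (F3) applies. In either case the boundary has $\tau$-length at least $\psi(\min\{b,1-b\})$.

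Let $b$ be the largest of the areas $b_j$ of the regions of $\Gamma$. If $b\ge1/2$, then $\tau(\Gamma)\ge\psi(1-b)$. If $b\le1/2$, then

$$\tau(\Gamma)\ge\tfrac12\sum_j\psi(b_j)\ge\frac{\psi(b)}{2b},$$

because $\psi(b)/b$ is decreasing. These inequalities give the lower bounds in (11).

For $a\ge1/2$, two parallel lines give $I(a)\le2\tau_1$. If $w\sqrt{1-a}<2\tau_1$, the dilate of $\mathcal W$ with area $1-a$ has width $4\tau_1\sqrt{1-a}/w<1$. It therefore fits into the torus, and polygonal approximation gives $I(a)\le w\sqrt{1-a}$. ∎

In [1] it was suggested that the rate function may level off at a finite value as $s\to0$. Theorems 1 and 3 show that this level is zero in the limit. For $s<\theta$, the quantity $-N^{-1}\log P(S\le sN)$ is asymptotic to $I(s/\theta)/L$.

### 3.4 Dependence on the temperature

Let $P_T$ be the measure proportional to $e^{-S/T}P$. For $p>1/2$, define

$$\kappa=\inf_{0<a<1}\frac{I(a)}{1-a},\qquad T_c=\frac{\theta L}{\kappa}.$$

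**Theorem 4.** Let $p>1/2$ and $\delta>0$, and let $T=T(L)>0$ be arbitrary.

(a) If $\liminf T/T_c>1$, then $S/N\to\theta$ in $P_T$-probability.

(b) If $\limsup T/T_c<1$, then $P_T(S/N\le\theta/2+\delta)\to1$.

(c) In all cases, $P_T(\theta/2+\delta\le S/N\le\theta-\delta)\le e^{-cL}$ for large $L$.

Moreover, $\frac{3\sqrt6}{2}\tau_1\le\kappa\le4\tau_1$. Equality $\kappa=4\tau_1$ holds if $\tau(1,1)\ge\frac{32}{27}\tau_1$, and in particular for $p\ge15/16$.

*Proof.* Put $\lambda=\theta L/T$. The Boltzmann factor at $S=a\theta N$ is $e^{-\lambda aL}$. Let $J(a)=I(a)+\lambda a$, where $I(a)=0$ for $a\ge1$.

By Theorem 3, and by Theorem 1 for $a>1$, the total weight is at least $e^{-L\min J-o(L)}$. The weight of $\{a\le S/(\theta N)\le a+\eta\}$ is at most $e^{-L(J(a+\eta)-\lambda\eta)+o(L)}$. So, uniformly for bounded $\lambda$, a closed set on which $J$ exceeds its minimum by a fixed amount has probability at most $e^{-cL}$.

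If $0<\lambda<\kappa$, then $a=1$ is the only minimiser of $J$. If $\lambda>\kappa$, it is not a minimiser. For $1/2<a<1$, formula (11) and $w\ge2\sqrt2\,\tau_1$ give $I(a)>4\tau_1(1-a)$. The right-hand side is the chord of $I$ between $1/2$ and $1$. Hence $J(a)$ exceeds $\min\{J(1/2),J(1)\}$ by at least a positive amount that does not depend on $\lambda$.

This proves (a)–(c) for $\lambda$ in compact subsets of $(0,\infty)$, and (c) also for small $\lambda$. The remaining cases follow because the law of $S$ decreases stochastically with $\lambda$, and $P(S/N>\theta+\delta)\to0$ by Theorem 1.

The choice $a=1/2$ gives $\kappa\le4\tau_1$. Since $\sqrt a(1-a)\le2/(3\sqrt3)$ and $a(1-a)\le1/4$, formula (11) gives

$$\kappa\ge\min\{4\tau_1,\;3\sqrt3\,w/4\}\ge\tfrac{3\sqrt6}{2}\,\tau_1 .$$

With $t=\tau(1,1)$, the set $\mathcal W$ also contains the points $(\pm t/2,\pm t/2)$. Hence $w^2\ge8\tau_1t$, and the minimum equals $4\tau_1$ when $t\ge\frac{32}{27}\tau_1$. Finally, a straight dual path gives $\tau_1\le\log(1/q)$, and counting self-avoiding paths gives $t\ge2\log(1/(3q))$. For $q\le1/16$, these bounds imply $t/\tau_1>1.2>32/27$. ∎

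By continuity in $T$, there is a temperature $(1+o(1))T_c$ at which the two sides of the gap in (c) carry equal weight. This proves the two-peak structure observed in [1].

## 4 Summary and outlook

The large-deviation behaviour of the largest component for two-dimensional percolation has been derived analytically. At and above the threshold, the probability of any density between the typical one and $1$ is given by (1), including the prefactor. The formula extends to a range below the threshold. In the percolating regime, small largest components cost only a surface term. The resulting first-order transition lies at a temperature that grows linearly with $L$, so its numerical location in [1] is specific to the size simulated.

Two questions remain open. First, it was conjectured in [1] that $\Phi$ has an exactly linear part for $p<1/2$. This is not decided here. Equation (5) bounds the deviation from linearity, and Theorem 2 confines any linear part to an interval that shrinks to the point $s=0$ as $p\uparrow1/2$. Second, for $1/2<p<15/16$ the constant $\kappa$ is given by a variational formula but is evaluated only to within $[3.67\,\tau_1,\,4\tau_1]$. The inequality $\tau(1,1)\ge\frac{32}{27}\tau_1$ would close this gap.
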